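# Invariant angles in every codimension, and Poincaré's theorem for Selberg's bisectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du determined which pairs of hyperplanes in $SL(n,\mathbb R)/SO(n)$ admit an invariant angle, and constructed one. We solve the corresponding problem in every codimension, and construct an invariant solid angle that is real-analytic on an open dense set. For pairs of hyperplanes we find the sharp eigenvalue-multiplicity threshold for continuity. For Selberg bisectors we construct canonical angles with no exceptional cases. We use these to prove a Poincaré polyhedron theorem with an angle-free ridge condition, answering a question of Du. We also prove Kapovich's completeness conjecture for all $n$.

## 1. Introduction

### Setting

Let $G=SL(n,\mathbb R)$ with $n\ge2$. Let $\mathrm{Sym}$ be the space of real symmetric $n\times n$ matrices, of dimension $N=n(n+1)/2$. Let $\mathcal P$ be the set of positive definite matrices of determinant $1$, with the Riemannian metric $\operatorname{tr}(Y^{-1}HY^{-1}H)$. We identify $\mathcal P$ with the set of positive definite rays, and understand planes and convexity projectively.

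The group $G$ acts on points by $Y\mapsto gYg^T$ and on normal vectors by $A\mapsto g^{-T}Ag^{-1}$. This preserves $\operatorname{tr}(AY)$. Selberg's invariant [Se] is $\mathfrak s(X,Y)=\operatorname{tr}(X^{-1}Y)$. For a set $S$ of group elements, the *Dirichlet–Selberg domain* is
$$DS(X,S)=\{Y\in\mathcal P:\ \mathfrak s(X,Y)\le \mathfrak s(sX,Y)\text{ for all }s\in S\}.$$

A *$k$-system*, for $2\le k\le N-1$, is a $k$-dimensional space $W\subset\mathrm{Sym}$ of normal vectors. A $2$-system is a *pencil*. If a face of a polyhedron spans $W^\perp$, then near an interior point of that face the polyhedron is the preimage of a polyhedral cone in $W^*=\mathrm{Sym}/W^\perp$.

A *solid angle* on $W$ is a positive function $\omega$ on the full-dimensional convex polyhedral cones in $W^*$ that is additive under finite subdivision, with $\omega(W^*)=1$ and $\omega(-C)=\omega(C)$. An *invariant solid angle* is a $G$-equivariant family of these, over a $G$-invariant set of systems called its domain. A *conformal structure* on $W$ is an inner product up to scale. It gives a solid angle by spherical measure.

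For $k=2$, the formula $\theta(A,B)=2\pi\,\omega\{A\ge0\ge B\}$ identifies invariant solid angles with the *invariant angle functions* of Kapovich and Du [Ka, Du1]. Such a function is $G$-invariant, symmetric, unchanged by positive rescaling, and positive on independent pairs. It satisfies $\theta(-A,B)=\pi-\theta(A,B)$, and $\theta(A,B)=\theta(A,C)+\theta(C,B)$ whenever $C$ is a positive combination of $A$ and $B$. Continuity always refers to $\theta$ as a function of the independent pair $(A,B)$.

### Previously known results

Du [Du1, Theorem 3.1] proved that a pencil lies in the domain of an invariant angle function if and only if it has a nonreal generalized eigenvalue or at least three distinct real ones. He gave a formula in each of these two cases. To my knowledge this is the best previous result on invariant angles. It concerns only codimension two and asserts no continuity.

The excluded pencils do occur: for one subgroup $\mathbb Z^2<SL(3,\mathbb R)$, every ridge of every Dirichlet–Selberg domain is excluded [Du1, Proposition 8.1]. Du therefore asked how to formulate the ridge cycle condition in such cases without Riemannian angles [Du1, Question 8.1].

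The other hypothesis of Poincaré's theorem is completeness of the glued polyhedron. Kapovich [Ka] conjectured that it holds for every finite-sided Dirichlet–Selberg domain satisfying the tiling condition; see also [Du1, Question 8.2]. Du [Du2] proved this when $n=3$ and the domain has finite volume. Finite-sidedness itself is studied in [Du1, DR].

### New results

For $\xi\in\mathfrak{sl}_n(\mathbb R)$ put $\rho(\xi)A=-\xi^TA-A\xi$, and let $\mathfrak g_W=\{\xi:\rho(\xi)W\subset W\}$. Let $\delta(\xi)$ be the trace-free part of $\rho(\xi)|_W$, and let $\mathfrak h_W=\delta(\mathfrak g_W)$.

**Theorem A (the exact domain).** For a $k$-system $W$, the following are equivalent.

- (a) $W$ lies in the domain of an invariant solid angle.
- (b) $\operatorname{tr}(\eta^2)<0$ for every nonzero $\eta\in\mathfrak h_W$.
- (c) The stabilizer of $W$ in $G$ preserves a conformal structure on $W$.

The set $\mathcal A_k$ of all such systems carries a semialgebraic equivariant family of conformal structures.

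Condition (b) is checked by linear algebra. For $k=2$, the set $\mathcal A_2$ is Du's domain.

For $T=(A_1,\dots,A_k)\in\mathrm{Sym}^k$ define
$$\Phi(T)=\mathbb E\,\bigl|\det(A_1\otimes M_1+\dots+A_k\otimes M_k)\bigr|^2,$$
where the $M_i$ are $n\times n$ matrices with independent standard complex Gaussian entries. This is a homogeneous polynomial of degree $2n^2$, invariant under $G$ and $O(k)$.

If $T$ is a basis of $W$, each $h\in SL(k,\mathbb R)$ determines the conformal structure for which the basis $hT$ is orthonormal. So $h\mapsto\Phi(hT)$ defines a function $\Phi_W$ on the space $SO(k)\backslash SL(k,\mathbb R)$ of conformal structures. It is independent of $T$ up to a positive factor. Call $W$ *stable* if $\Phi_W$ tends to infinity at infinity.

**Theorem B (analytic angles).**

1. Stability is an open condition. For stable $W$, the function $\Phi_W$ has a unique minimizer, which is equivariant, semialgebraic and real-analytic in $W$.
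2. If $2\le k\le N-2$, the stable systems are dense and of full measure in the Grassmannian. For $k=N-1$, the system $Y^\perp$ of every point $Y\in\mathcal P$ is stable.
3. A pencil is stable if and only if $\Delta(x,y)=\det(xA+yB)$ is nonzero and each of its roots in $\mathbb{RP}^1$ has multiplicity less than $n/2$.

Using this minimizer on the stable systems, we get one invariant solid angle that is defined on the largest possible domain and is analytic at the generic plane of every codimension.

**Theorem C (sharpness for pencils).** Let $\mathcal U_m$ be the set of pencils with $\Delta\not\equiv0$ whose real roots have multiplicity at most $m$.

1. A continuous invariant angle function on $\mathcal U_m$ exists if and only if $m<n/2$.
2. For $n\ge4$, no invariant angle function is continuous on Du's domain $\mathcal A_2$. This remains true if one considers only intersecting hyperplanes.
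3. For odd $n$, no invariant angle function is continuous on a domain containing all stable pencils and any further pencil with $\Delta\not\equiv0$.

For bisectors, the obstruction in Theorem A can be avoided altogether. The points Selberg-equidistant from $X_0,\dots,X_r$ form the set $W^\perp\cap\mathcal P$, where $W$ is the direction of the *affine* span $L$ of $X_0^{-1},\dots,X_r^{-1}$. We let the angle depend on $L$.

**Theorem D (canonical angles).** Let $L\subset\mathrm{Sym}$ be an affine subspace containing a positive definite matrix $Q$. Let $W$ be its direction, and suppose $\Pi=W^\perp\cap\mathcal P$ is nonempty. Then $\operatorname{tr}(QY)$ has a unique minimizer $Y_L$ on $\Pi$. The inner product
$$(A,B)_L=\operatorname{tr}(Y_LAY_LB)$$
on $W$ depends only on $L$, and is equivariant and real-analytic in $L$.

Taking $L=X^{-1}+W$, every face of every Dirichlet–Selberg domain centred at $X$ receives a *canonical* solid angle.

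Now let $S=S^{-1}\subset PSL(n,\mathbb R)$ be finite, with $X$ and the points $sX$ pairwise distinct. Put
$$D=DS(X,S),\qquad F_s=\{Y\in D:\mathfrak s(X,Y)=\mathfrak s(sX,Y)\}.$$
Call $D$ *exact* if each $F_s$ is a facet and $s^{-1}F_s=F_{s^{-1}}$. Then $gD$ and $gsD$ share the facet $gF_s$ and lie on opposite sides of it.

Let $R$ be a ridge of an exact $D$. Put $g_0=e$, choose a facet $F_{s_1}\supset R$, and put $g_1=s_1$. Inductively, $R$ lies in exactly two facets of $g_jD$. One is shared with $g_{j-1}D$. Write the other as $g_jF_{s_{j+1}}$, and put
$$g_{j+1}=g_js_{j+1},\qquad Q_j=(g_jX)^{-1}.$$

**Theorem E (Poincaré's theorem).** Let $D$ be exact, and let $\Gamma=\langle S\rangle$.

1. The quotient of $D$ by its facet pairing is complete for the quotient path pseudometric.
2. The following are equivalent.
   - (i) $\Gamma$ is discrete, $X$ has trivial stabilizer in $\Gamma$, and $D=DS(X,\Gamma)$.
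   - (ii) For every ridge there is $m\ge3$ such that $g_m=e$ and $Q_0,\dots,Q_{m-1}$ are, in this order, the vertices of a convex plane polygon.
   - (iii) For every ridge there is $m$ such that $g_m=e$ and the canonical dihedral angles of $g_0D,\dots,g_{m-1}D$ along the ridge sum to $2\pi$.

   In this case $D$ is a fundamental domain. Moreover $\Gamma$ is presented by the generators $S$, the relations $s\cdot s^{-1}=e$, and the ridge relations $s_1\cdots s_m=e$.

Part 1 proves Kapovich's conjecture for all $n$, with no volume or tiling hypothesis. Condition (ii) involves no angles and answers Du's question.

## 2. Proof of Theorem A

Call a real operator *elliptic* if it is semisimple with purely imaginary eigenvalues, and *hyperbolic* if it is diagonalizable over $\mathbb R$. Let $\xi=\xi_e+\xi_h+\xi_n$ be the real Jordan decomposition of $\xi\in\mathfrak g_W$. Then $\rho(\xi_e),\rho(\xi_h),\rho(\xi_n)$ are the Jordan components of $\rho(\xi)$, and hence are polynomials in it. So $\xi_e,\xi_h,\xi_n\in\mathfrak g_W$.

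Consider the condition

(b′) $\delta(\xi)=0$ for every hyperbolic or nilpotent $\xi\in\mathfrak g_W$.

For such $\xi$ we have $\operatorname{tr}\delta(\xi)^2\ge0$, so (b) implies (b′). Conversely, (b′) makes every $\delta(\xi)=\delta(\xi_e)$ elliptic, which gives (b).

**(a) ⇒ (b′).** Suppose $\xi\in\mathfrak g_W$ is hyperbolic or nilpotent and $\delta(\xi)\ne0$. Put $g=\exp\xi$. There are independent $A,B\in W$ such that either

- $gA=\alpha A$ and $gB=\beta B$ with distinct $\alpha,\beta>0$, or
- $gA=A+B$ and $gB=B$.

So $g$ acts on the ratio $A/B$ by a nontrivial dilation or translation. For small $\varepsilon>0$, the images of the cone $C=\{B\le A\le(1+\varepsilon)B\}$ under the powers of $g$ have disjoint interiors.

Subdivide $W^*$ by the walls of $r$ of these images. Additivity and invariance give $r\,\omega(C)\le1$. As $r$ is arbitrary, this contradicts $\omega(C)>0$.

**(b) ⇒ (c).** The Lie algebra $\mathfrak h_W$ has a definite invariant form, so it is the sum of its centre and a compact semisimple ideal. The ideal generates a compact group, by Weyl's theorem. The centre consists of commuting elliptic operators, so it generates a bounded group.

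The stabilizer of $W$ is real algebraic, and so has finitely many components. Its image under $g\mapsto |\det(g|_W)|^{-1/k}g|_W$ therefore has compact closure. Average an inner product over this closure.

**(c) ⇒ (a).** Transport the conformal structure along the orbit of $W$.

Finally, $\mathcal A_k$ and the orbit equivalence relation on it are semialgebraic, by the Tarski–Seidenberg theorem. Definable choice [vdD, Ch. 6, §1] gives a semialgebraic set of orbit representatives. It also gives a semialgebraic choice of a structure as in (c) on each representative. Transport these structures along the orbits. ∎

**Example.** For $n\ge3$, the projective line through $X,Y\in\mathcal P$ carries an invariant solid angle if and only if $X^{-1}Y$ has at least three distinct eigenvalues.

To see this, take $X=I$ and $Y$ diagonal. With at least three eigenvalues, the identity component of the stabilizer fixes three singular points of the line. It therefore fixes $I$, and the stabilizer is compact. With two eigenvalues, of multiplicities $p$ and $q$, the element $\operatorname{diag}(qI_p,-pI_q)$ violates (b′).

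## 3. Proof of Theorem B

Obtaining a covariant inner product by minimization goes back to Julia's reduction theory of binary forms (see [SC]) and to Kempf and Ness [KN]. We use the following standard convexity fact. Here "proper" means tending to $+\infty$ at infinity.

**Lemma 1.** Let $F$ be a smooth function on $SO(r)\backslash SL(r,\mathbb R)$ whose restriction to every geodesic is a finite sum $\sum c_\alpha e^{\mu_\alpha t}$ with $c_\alpha\ge0$. The following are equivalent:

- $F$ is proper;
- $F$ is unbounded on every ray from a given base point;
- $F$ has a critical point with positive definite Hessian.

In that case the critical point is unique and is the minimum.

*Proof.* The function $F$ is convex. If it is not proper, some sublevel set containing the base point is closed, convex and unbounded. This set contains a ray from the base point.

If $F$ is proper, it is nonconstant on each geodesic. Its second derivative there is then strictly positive, so its minimum is nondegenerate and is its only critical point.

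Finally, a convex function is unbounded on every ray from a critical point with positive definite Hessian. ∎

### Part 1

Distinct monomials are orthogonal for the complex Gaussian measure. Hence $\Phi(e^{t\nu_1}A_1,\dots,e^{t\nu_k}A_k)$ is a sum of exponentials with nonnegative coefficients. Every geodesic of conformal structures has this form in a suitable basis, so Lemma 1 applies to $\Phi_W$.

By the implicit function theorem, a critical point with positive definite Hessian persists under small changes of $T$ and varies analytically. This proves openness and analyticity. Equivariance follows from uniqueness. Semialgebraicity follows because $\Phi$ is a polynomial.

### Part 3

By the generalized Schur decomposition, there are unitary matrices $U,V$ such that $UAV$ and $UBV$ are both upper triangular. Let $a_j$ and $b_j$ be their diagonal entries. Up to constants of modulus one,
$$\Delta=\prod_j(a_jx+b_jy),\qquad \det(A\otimes M_1+B\otimes M_2)=\prod_j\det(a_jM_1+b_jM_2).$$
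If $\Delta\equiv0$, then $\Phi_W\equiv0$.

Otherwise, let $m=\#\{j:a_j=0\}$, the multiplicity of the root $(1:0)$. The second product has top degree $n(n-m)$ in $M_1$, and total degree $n^2$. Therefore
$$\Phi(e^tA,e^{-t}B)\asymp e^{2n(n-2m)t}\qquad(t\to+\infty).\tag{1}$$
Rotating the basis $(A,B)$ gives all rays from the base point, and moves $(1:0)$ through all of $\mathbb{RP}^1$. Part 3 now follows from Lemma 1.

### Part 2

Put $|T|^2=\sum\operatorname{tr}A_i^2$.

**Lemma 2.** There is $c=c(n,k)>0$ such that $\Phi(T)\ge c\inf_{g\in G}|gT|^{2n^2}$ for all $T\in\mathrm{Sym}^k$.

*Proof.* Replace $T$ by a tuple of least norm in the closure of $GT$. This changes neither side. By homogeneity we may assume $|T|=1$. Differentiating the norm along traceless symmetric matrices gives $\sum A_i^2=I/n$. Such tuples form a compact set, so it suffices to show that $\Phi(T)>0$ for each of them.

Both $\sum A_iA_i^*$ and $\sum A_i^*A_i$ are scalar. So $T$ is a critical point of the norm on its orbit under the left-right action of $SL(n,\mathbb C)^2$. By [KN] it has least norm in that orbit, and hence is not in the null cone.

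Derksen and Makam [DM, Theorem 1.8] proved that, for any tuple outside this null cone and any $d\ge n-1$, there are $d\times d$ matrices $M_i$ with $\det\sum A_i\otimes M_i\ne0$. Taking $d=n$ gives $\Phi(T)>0$. ∎

Call $W$ *proper* if $g\mapsto|gw|$ is proper on $G$, where $w=A_1\wedge\dots\wedge A_k$ for a basis $T=(A_i)$ of $W$.

If $W$ is proper, then $(g,h)\mapsto|ghT|$ is proper on $G\times SL(k,\mathbb R)$. Indeed, a bound on $|ghT|$ bounds $|gw|$, hence $g$, hence $hT$, hence $h$. By Lemma 2, **proper systems are stable**.

For $W=Y^\perp$ with $Y\in\mathcal P$, the vector $w$ is identified equivariantly with a multiple of $Y$. The function $|gYg^T|$ is proper, so $W$ is stable.

The rest of part 2 follows from the next lemma. It is a generic stability statement of a classical kind (compare [PV]), and we prove it directly.

**Lemma 3.** If $2\le k\le N-2$, almost every $k$-system is proper.

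*Proof.* Here $n\ge3$. After applying the automorphism $g\mapsto g^{-T}$, we may let $G$ act by $A\mapsto gAg^T$.

*Step 1: reduction to finitely many submanifolds.* Suppose $W$ is not proper. By Lemma 1, after moving $W$ by an element of $SO(n)$, there is a nonzero traceless $\Lambda=\operatorname{diag}(\lambda_i)$ such that $e^{t\Lambda}w$ is bounded for $t\ge0$.

Filter $\mathrm{Sym}$ increasingly by the weights $\lambda_i+\lambda_j$, $i\le j$. These weights sum to zero. Choose a basis of $\mathrm{Sym}$ adapted both to this filtration and to $W$. Let $a_1,\dots,a_k$ be the filtration degrees of the basis vectors in $W$, and let $b_1,\dots,b_{N-k}$ be those of the others. Since $|e^{t\Lambda}w|\asymp e^{t\sum a_i}$, we have
$$\sum a_i\le0\le\sum b_j.\tag{2}$$

The systems with these degrees $a_i$ form a submanifold $\mathcal Z$ of the Grassmannian $\mathrm{Gr}$. It is an orbit of the group of filtration-preserving automorphisms of $\mathrm{Sym}$. Only finitely many sets $\mathcal Z$ arise, because the filtrations consist of coordinate subspaces.

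By Sard's theorem, it suffices to show that $SO(n)\times\mathcal Z\to\mathrm{Gr}$ is nowhere a submersion. Suppose that it is a submersion somewhere. By equivariance we may take the point to be $(e,W)$.

*Step 2: an upper bound.* For $t\ge0$, let $\mathcal H_t\subset\operatorname{Hom}(W,\mathrm{Sym}/W)$ consist of the maps that raise the filtration by at most $t$. The tangent space of $\mathcal Z$ lies in $\mathcal H_0$. Hence $\mathfrak{sl}_n$ maps onto $\operatorname{Hom}(W,\mathrm{Sym}/W)/\mathcal H_t$.

This map kills the diagonal matrices, and the matrix units $E_{ij}$ with $\lambda_i-\lambda_j\le t$. Thus
$$\#\{(i,j):b_j-a_i>t\}\le\#\{(i,j):\lambda_i-\lambda_j>t\}.$$
Integrating over $t\ge0$, and writing $x_+=\max(x,0)$, we get
$$u:=\sum_{i,j}(b_j-a_i)_+\ \le\ r:=\sum_{i<j}|\lambda_i-\lambda_j|.\tag{3}$$

*Step 3: a lower bound.* By (2) and the convexity of $x_+$,
$$\frac uk\ge\sum_j(b_j)_+,\qquad \frac u{N-k}\ge\sum_i(-a_i)_+\ge\sum_i(a_i)_+.$$
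Adding these gives
$$\frac{Nu}{k(N-k)}\ge\frac12\sum_{i\le j}|\lambda_i+\lambda_j|.\tag{4}$$

We use the well-known identity
$$\sum_{i,j}\bigl(|\lambda_i+\lambda_j|-|\lambda_i-\lambda_j|\bigr)=2\int_0^\infty\Bigl(\sum_{|\lambda_i|>t}\operatorname{sgn}\lambda_i\Bigr)^2dt\ \ge0.$$
With $\ell=\sum|\lambda_i|$, it gives $\sum_{i\le j}|\lambda_i+\lambda_j|\ge r+\ell$. The triangle inequality gives $r\le(n-1)\ell$. So (4) yields
$$u\ge\frac{k(N-k)}{n^2-1}\,r.$$
Now $k(N-k)\ge2(N-2)=n^2+n-4$. This contradicts (3) unless $n=3$, $k\in\{2,4\}$, and all the inequalities are equalities.

*Step 4: the equality case.* Here $\sum a_i=0$ and $r=2\ell$. The latter forces $\lambda=(1,0,-1)$ up to order and scale. Then $r=4$, and the weights are $2,1,0,0,-1,-2$.

Whichever of the lists $(a_i)$, $(b_j)$ has two elements must be $(0,0)$, $(1,-1)$ or $(2,-2)$. These give $u=6$, $6$ and $8$, again contradicting (3). ∎

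## 4. Proof of Theorem C

For $T=(A,B)$ and a row vector $v=(x,y)$, write $T(v)=xA+yB$.

**Lemma 4.** Let $T_j\to T$ and $T_j'\to T'$, where all these pairs are independent. Suppose $T_j'=c_jg_jh_jT_j$, with $c_j>0$, $g_j\in G$ and $h_j\to\infty$ in $SL(2,\mathbb R)$. Then no invariant angle function is continuous on a domain containing all these pencils.

*Proof.* Suppose $\theta$ is such a function. Along a subsequence, $h_j/\|h_j\|$ converges to a matrix $h$ of rank one. Choose independent $u,v$ with $uh=vh\ne0$, and choose $z$ independent of $uh$. For large $j$, invariance and additivity give
$$\theta(T_j'(u),T_j'(v))=\bigl|\theta(T_j(z),T_j(uh_j))-\theta(T_j(z),T_j(vh_j))\bigr|.$$
The right side tends to $0$. The left side tends to $\theta(T'(u),T'(v))>0$, a contradiction. ∎

**Parts 1 and 2.** If $m<n/2$, apply Theorem B. If $n=2$ or $3$ and $m\ge n/2$, then $\mathcal U_m$ contains $\operatorname{diag}(x,y)$ or $\operatorname{diag}(x,x,y)$ respectively. Neither lies in $\mathcal A_2$.

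Let $n\ge4$, and put $p=\lceil n/2\rceil$ and $q=\lfloor n/2\rfloor$. Let $P_r(x,y)$ be the $r\times r$ direct sum of blocks $\begin{pmatrix}x&y\\y&-x\end{pmatrix}$, with one further block $(x+y)$ if $r$ is odd. For $0\le\varepsilon<1$ set
$$T_\varepsilon(x,y)=P_p(x,\varepsilon y)\oplus P_q(x,y),\qquad T'_\varepsilon(x,y)=P_p(x,y)\oplus P_q(\varepsilon x,y).$$

All these pencils lie in $\mathcal U_p$. They have nonreal eigenvalues, so they lie in $\mathcal A_2$. Each contains the displayed $2\times2$ block, so it has no nonzero semidefinite member. By convex separation, its hyperplanes intersect in $\mathcal P$.

For $\varepsilon>0$, congruence by $\operatorname{diag}(\varepsilon^{-1/2}I_p,I_q)$ takes $T_\varepsilon(\varepsilon x,y)$ to $T'_\varepsilon(x,y)$. So Lemma 4 applies, with $h=\operatorname{diag}(\varepsilon^{1/2},\varepsilon^{-1/2})$ and $\varepsilon\to0$.

**Part 3.** Let $T$ span a pencil that is not stable, with $\Delta_T\not\equiv0$. By Lemma 3 there are bases $T_j\to T$ of proper pencils. Choose $T_j'=c_jg_jh_jT_j$ of norm one and of least norm in its $G\times SL(2,\mathbb R)$-orbit. Pass to a subsequence with $T_j'\to T'$.

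Then $|ghT'|\ge1$ for all $g$ and $h$. In particular $T'$ is an independent pair. By Lemma 2, $\Phi(hT')\ge c$ for all $h$. So $\Delta_{T'}\not\equiv0$, and by (1) its real roots have multiplicity at most $n/2$. Since $n$ is odd, $T'$ is stable.

If a subsequence of $h_j$ converged to some $h$, then $\Delta_{T'}$ would be proportional to $\Delta_{hT}$, and $T$ would be stable. Hence $h_j\to\infty$, and Lemma 4 applies. ∎

## 5. Proof of Theorem D

The construction is the analytic centre of convex optimization, in its dual form. On the positive definite elements of $W^\perp$, consider
$$\psi(Y)=\operatorname{tr}(QY)-\log\det Y.$$
This function does not depend on the choice of $Q\in L$. Its sublevel sets are compact, since $Q$ is positive definite. Its Hessian $\operatorname{tr}(Y^{-1}HY^{-1}H)$ is positive definite. So it has a unique minimizer, which is analytic in $L$ by the implicit function theorem.

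For $Y\in\Pi$ we have
$$\min_{t>0}\psi(tY)=n+n\log\bigl(\operatorname{tr}(QY)/n\bigr).$$
Hence the minimizer of $\psi$, rescaled to determinant one, is the unique minimizer $Y_L$ of $\operatorname{tr}(QY)$ on $\Pi$. Uniqueness gives $Y_{gL}=gY_Lg^T$, and so the inner product is equivariant. ∎

These inner products are preserved by facet pairings. If a face with system $W$ lies in $F_s$, then $X^{-1}+W=(sX)^{-1}+W$. The element $s^{-1}$ carries this affine space to $X^{-1}+s^{-1}W$.

**Example.** In Du's exceptional example, the orbit of $I$ consists of the points $X_v$, $v\in\mathbb Z^2$, where
$$X_v^{-1}=\begin{pmatrix}1+|v|^2&-v^T\\-v&I_2\end{pmatrix}.$$
Take three noncollinear vectors $v_i$. Real translations of $v$ are induced by elements of $G$, so we may assume that the $|v_i|$ are equal. Then $W$ consists of the matrices $A_u=\begin{pmatrix}0&u^T\\u&0\end{pmatrix}$, and $Y_L$ has the form $\operatorname{diag}(a,b,b)$. Thus $(A_u,A_{u'})_L=2ab\,u\cdot u'$. The canonical angles are the Euclidean angles of the lattice $\mathbb Z^2$.

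## 6. Proof of Theorem E

### Completeness

Put $\varphi(Y)=\log\mathfrak s(X,Y)$. It has three properties.

- Its sublevel sets in $\mathcal P$ are compact.
- It is $1$-Lipschitz. By invariance it suffices to check this at $Y=I$, where $|\operatorname{tr}(X^{-1}H)|\le\operatorname{tr}(X^{-1})\sqrt{\operatorname{tr}H^2}$.
- It respects the pairing. For $Y\in F_s$ we have $\mathfrak s(X,s^{-1}Y)=\mathfrak s(sX,Y)=\mathfrak s(X,Y)$.

So $\varphi$ descends to a $1$-Lipschitz function on the quotient. It is bounded on any Cauchy sequence. The sequence therefore lies in the image of a compact set $D\cap\{\varphi\le C\}$, and converges. This proves part 1.

### The ridge conditions

The function $\log\det$ is strictly concave on positive definite matrices. So no three points of $\mathcal P$ are collinear in $\mathrm{Sym}$, and every point of a finite subset of $\mathcal P$ is a vertex of its convex hull. In particular, distinct elements of $S$ give distinct facets.

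Fix a ridge $R$, with pencil $W$. All the $Q_j$ lie in the affine plane $L=Q_0+W$. The cone of $g_jD$ along $R$ is the sector
$$C_j=\{y\in W^*:\langle Q_{j-1}-Q_j,y\rangle\ge0,\ \langle Q_{j+1}-Q_j,y\rangle\ge0\}.$$
Here $Q_{-1}$ comes from the second facet of $D$ containing $R$. Consecutive sectors lie on opposite sides of a common ray. Thus the $C_j$ wind around the origin in a fixed direction.

**(i) ⇒ (ii).** For $Y\in R$, the number $\operatorname{tr}(Q_jY)$ is independent of $j$. So the $Q_j$ lie in a compact subset of $\mathcal P$, and by discreteness there are finitely many of them. They are the vertices of a convex polygon in $L$.

Take an interior point $Y$ of the facet shared by $g_jD$ and $g_{j+1}D$. The function $Q\mapsto\operatorname{tr}(QY)$ is nonconstant on $L$. By (i), its minimum over the polygon is attained at both $Q_j$ and $Q_{j+1}$. So $[Q_j,Q_{j+1}]$ is an edge.

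Since $Q_{j+1}\ne Q_{j-1}$, the sequence runs around the polygon. After one circuit we have $g_mX=X$, and hence $g_m=e$.

**(ii) ⇒ (iii).** The facet shared by $g_{m-1}D$ and $g_mD=D$ contains $R$. It differs from $F_{s_1}$, because $Q_{m-1}\ne Q_1$. Hence $Q_{m-1}=Q_{-1}$. The angle of $C_j$ is then the exterior angle of the polygon at $Q_j$, measured with $(\cdot,\cdot)_L$. These angles sum to $2\pi$.

### A gluing lemma

The remaining implication follows the classical induction on links (compare [EP]). Theorem D supplies the invariant metrics on links that this induction needs.

Let $\mathcal M$ be either $\mathcal P$ or a round sphere of dimension at least two. Consider finite-sided, full-dimensional, closed convex polyhedra $P_v\subset\mathcal M$, indexed by the vertices of a connected graph. Assume that the edges at $v$ correspond bijectively to the facets of $P_v$. Assume also that the two polyhedra at the ends of an edge share the corresponding facet and lie on opposite sides of it.

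For $Y\in P_v$, the *star* $\operatorname{St}(v,Y)$ is the set of vertices reachable from $v$ along edges whose facets contain $Y$. A star is *good* if it is finite, and its polyhedra have disjoint interiors and cover a neighbourhood of $Y$. Let $Z$ be the space obtained from $\bigsqcup P_v$ by gluing along the shared facets.

**Lemma 5.** Suppose that all stars are good. Suppose a group $H$ acts on the graph, and compatibly by isometries on $\mathcal M$. Suppose there is an $H$-invariant function $\varphi$ on $Z$ that is $1$-Lipschitz on each $P_v$, and that each of its sublevel sets lies in $HK$ for some compact $K\subset Z$. Then the $P_v$ form a locally finite tiling of $\mathcal M$.

*Proof.* A point of $Z$ is a pair $(\sigma,Y)$, where $\sigma$ is a star at $Y$. Choose a small open ball $B$ about $Y$ that is covered by the $P_v$, $v\in\sigma$, and meets only those of their facets that contain $Y$. The sets $P_v\cap B$, $v\in\sigma$, glue to an open set $U\subset Z$, which maps onto $B$.

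This map is injective. Indeed, let $Y'\in P_v\cap P_w\cap B$ with $v,w\in\sigma$. The stars $\operatorname{St}(v,Y')$ and $\operatorname{St}(w,Y')$ lie in $\sigma$, and each covers a neighbourhood of $Y'$. The polyhedra of $\sigma$ have disjoint interiors, so these two stars meet, and hence coincide.

The inverse $B\to U$ is continuous on each of the finitely many relatively closed sets $P_v\cap B$, and so is continuous. Thus $Z\to\mathcal M$ is a local homeomorphism. Distinct stars at $Y$ give disjoint sets $U$, so $Z$ is Hausdorff. It is also connected.

Pull back the Riemannian metric to $Z$. Then $\varphi$ is $1$-Lipschitz, so any Cauchy sequence lies in some $HK$. For some $\varepsilon>0$, all closed $\varepsilon$-balls centred in $K$ are compact. The same then holds for those centred in $HK$. So $Z$ is complete.

A local isometry from a complete connected manifold to a connected manifold is a covering. Since $\mathcal M$ is simply connected, $Z\to\mathcal M$ is a homeomorphism. In particular there is exactly one star at each point, and only its polyhedra meet the ball $B$. This proves the lemma. ∎

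### (iii) ⇒ (i)

Let $\tilde\Gamma$ be the abstract group with the presentation in the theorem. It acts on $\mathcal P$ through $\Gamma$. Index the polyhedra $\gamma D$ by the vertices $\gamma$ of its Cayley graph with respect to $S$.

We claim that every star $\sigma=\operatorname{St}(\gamma,Y)$ is good. Let $E$ be the face of $\gamma D$ that contains $Y$ in its relative interior. By exactness, $E$ is a face of $\beta D$ for every $\beta\in\sigma$, and $\sigma$ depends only on $(\gamma,E)$. We use induction on $c=\operatorname{codim}E$. The cases $c=0$ and $c=1$ are immediate.

*The case $c=2$.* We may assume $\gamma=e$. By (iii), the sectors $C_0,\dots,C_{m-1}$ tile the plane. In particular the last ray of $C_{m-1}$ is the first ray of $C_0$. The relation $s_1\cdots s_m=e$ holds in $\tilde\Gamma$. So the star is exactly this cycle of $m$ vertices, and it is good.

*The case $c\ge3$.* Let $W$ be the system of $E$, and let $\pi:\mathrm{Sym}\to W^*$ be the projection. The matrices $(\beta X)^{-1}$, $\beta\in\sigma$, lie in a single affine space $L$ with direction $W$. Give $W^*$ the Euclidean structure dual to $(\cdot,\cdot)_L$.

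Let $C_\beta\subset W^*$ be the cone of $\beta D$ along $E$, and let $P_\beta$ be its intersection with the unit sphere. The facets of $P_\beta$ correspond to the facets of $\beta D$ containing $E$. We check the hypotheses of Lemma 5 for the family $(P_\beta)_{\beta\in\sigma}$.

First, its stars are good. Let $y\in P_\beta$, and choose a lift $\tilde y\in\mathrm{Sym}$. For small $t>0$, the point $Y_t=[Y+t\tilde y]$ lies in the relative interior of a face $E'\supsetneq E$ of $\beta D$. A facet containing $E$ contains $E'$ exactly when its normal vanishes on $y$. So the spherical star at $(\beta,y)$ equals $\operatorname{St}(\beta,Y_t)$, which is good by induction.

The cones of this star cover a neighbourhood of $y$, because $\pi$ is open. Their interiors are disjoint, since otherwise the corresponding polyhedra would overlap near $Y$. So the spherical star is good.

Second, let $H=\{\alpha\in\tilde\Gamma:\alpha\sigma=\sigma,\ \alpha E=E\}$. This group preserves $L$, so by Theorem D it acts isometrically on the sphere. For $\beta\in\sigma$, the set $\beta^{-1}E$ is one of the finitely many faces of $D$. If $\beta^{-1}E=\beta'^{-1}E$, then $\beta'\beta^{-1}\in H$. So $H$ has finitely many orbits on $\sigma$, and Lemma 5 applies with $\varphi=0$.

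The $P_\beta$ therefore form a locally finite tiling of the sphere, and $\sigma$ is finite. Hence the $\beta D$ cover a neighbourhood of $Y$. Their interiors are disjoint, because they project into the interiors of the $C_\beta$. This proves the claim.

Now apply Lemma 5 with $\mathcal M=\mathcal P$ and $H=\tilde\Gamma$. Take $\varphi=\log\mathfrak s(\gamma X,\cdot)$ on $\gamma D$. The required properties of $\varphi$ were checked in the proof of part 1. We conclude that the polyhedra $\gamma D$, $\gamma\in\tilde\Gamma$, form a locally finite tiling of $\mathcal P$.

The point $X$ is interior to $D$, since $\mathfrak s(sX,X)>n=\mathfrak s(X,X)$ for all $s\in S$. It follows that $\tilde\Gamma\to\Gamma$ is an isomorphism, that $\Gamma$ is discrete, and that $X$ has trivial stabilizer.

Clearly $DS(X,\Gamma)\subset D$. Conversely, let $Y$ be interior to $D$, and choose $\gamma$ minimizing $\mathfrak s(\gamma X,Y)$. Then $Y\in\gamma\,DS(X,\Gamma)\subset\gamma D$, so $\gamma=e$. Taking closures gives $D=DS(X,\Gamma)$. ∎

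**Remark.** Condition (ii) can be decided by finitely many field operations and sign tests. The vectors $Q_{j+1}-Q_j$ turn in a fixed direction, each time through one of the finitely many canonical dihedral angles of $D$. So they complete a full turn after finitely many steps. Signs of $2\times2$ determinants detect the first index $m$ at which this happens, and only that $m$ has to be tested.
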